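\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[claim]{Lemma}

\newcommand{\pt}[1]{\langle #1\rangle}
\newcommand{\Bh}{\Box_h}
\newcommand{\Dh}{\Diamond_h}
\newcommand{\Uh}{\Box_h^+}
\newcommand{\Eh}{\Diamond_h^+}
\newcommand{\Uv}{\Box_v^+}
\newcommand{\Ev}{\Diamond_v^+}
\newcommand{\dprod}{\times^\delta}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Kfour}{\mathbf{K4}}
\newcommand{\Kfourt}{\mathbf{K4.3}}
\newcommand{\Sfive}{\mathbf{S5}}
\newcommand{\Dis}{\mathbf{DisK4.3}}
\newcommand{\vP}{\mathsf{P}}
\newcommand{\vS}{\mathsf{S}}
\newcommand{\vT}{\mathsf{T}}
\newcommand{\vR}{\mathsf{R}}
\newcommand{\fpath}{\mathsf{path}}
\newcommand{\feq}{\mathsf{eq}}
\newcommand{\ffrom}{\mathsf{from}}
\newcommand{\ftrace}{\mathsf{trace}}
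\newcommand{\fcmp}{\mathsf{cmp}}
\newcommand{\qini}{q_{\mathsf{ini}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Undecidability of modal product logics with a diagonal,\\ without faulty counter machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hampson, Kikot and Kurucz proved that the products of $\K$ and of $\Kfourt$ with any Kripke complete logic having an infinite fan among its frames are undecidable in the presence of a diagonal constant. Their proofs emulate a lossy and an insertion-error counter machine side by side. We give short proofs of both results, in full generality, that use no faulty machines. For $\K$, neither counters nor a grid are needed: the diagonal can say that two kinds of paths have the same endpoints, and this expresses the word problem for monoids. For linear frames, a single formula comparing how often two events have occurred is enough to describe ordinary counter machine runs. As a by-product we show that the product of $\Kfour$ and $\Sfive$ with a diagonal is undecidable, answering a question of the same authors.
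\end{abstract}

\section{Introduction}

Products of modal logics \cite{GS98,GKWZ03} are interpreted on pairs of worlds, with one modal operator for each coordinate. They generalise two-variable first-order logic, and the counterpart of equality in them is a constant $\delta$ that holds at the pairs $\pt{x,x}$. Two-variable logic is decidable with or without equality. Hampson, Kikot and Kurucz \cite{HKK} discovered that products behave differently. Their main result \cite[Thms.~2, 4]{HKK} says that if $L$ has a frame in which one point sees countably infinitely many others, and there are no further points, then the `$\delta$-products' of $L$ with $\K$ and with a range of `linear' logics are undecidable.

Our aim is to give a simpler proof of this result. For every such $L$ we show the following:
\begin{enumerate}
\item[(i)] $\K\dprod L$ is undecidable (Theorem~\ref{t:k}, which is \cite[Thm.~2]{HKK}).
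\item[(ii)] $L_h\dprod L$ is undecidable whenever $L_h$ extends $\Kfourt$ and has $\pt{\omega,<}$ as a frame, and it is $\Pi^1_1$-hard in the modally discrete case (Theorems~\ref{t:lin} and~\ref{t:disc}, which are \cite[Thms.~4, 5]{HKK}).
\item[(iii)] $\Kfour\dprod L$ is undecidable (Theorem~\ref{t:kfour}).
\end{enumerate}
Item (iii) is not needed for (i) or (ii). Its case $L=\Sfive$ is the first open problem of \cite{HKK}, and we know of no earlier solution. Without the diagonal, each of $\K\times\Sfive$, $\Kfourt\times\Sfive$ and $\Kfour\times\Sfive$ is decidable \cite{GS98,Reynolds97}.

Related undecidability results are known for the logic of the hide and seek game \cite{LGLT23,CL23}, where an arbitrary relation is available in both coordinates, and for one-variable first-order modal logics with counting or non-rigid constants \cite{HK15,AHKMW25,KSW26}. A non-rigid constant may denote the same element again and again, whereas the diagonal meets each row at most once.

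\paragraph{On the proof methods.}
In \cite{HKK}, both (i) and (ii) are proved by generating a grid and storing counter values in its columns. The stored values cannot be updated exactly, so each counter is kept in two versions that err in opposite directions. A reliable run is then recovered from the two faulty ones.

Our proof of (i) takes a different route. A horizontal formula ending in $\delta$, evaluated at $\pt{x,y}$, describes a path from $x$ to $y$. So an equivalence between two such formulas is an equation between words. That equations between paths encode word problems is an old idea, used by Schmidt-Schau\ss\ \cite{SS89} for the role value maps of KL-ONE. We observe that $\delta$-products can express such equations. To impose them everywhere we use a spy-point \cite{BS95}, much as in \cite[Prop.~2]{HKK}.

For (ii) we keep counter machines, but do not store or update counter values. A sequence of instructions is executable just in case certain inequalities hold between the numbers of its increments and decrements. All these inequalities have the same form, so one formula and one counting argument deal with them all. Three ingredients are taken from \cite{HKK}: the formula $\Dh\delta\land\Bh\Bh\neg\delta$ for immediate successors, the idea of bounding a counter from both sides, and the pairing of the $k$th increment with the $k$th decrement in the intended model. We dispense with the two faulty semantics, their separate encodings, and the reconstruction of a reliable run.

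\medskip
Section~\ref{s:def} fixes the notation, and Section~\ref{s:prob} recalls the classical problems that we reduce. Sections~\ref{s:k}, \ref{s:lin} and~\ref{s:kfour} prove (i), (ii) and (iii), and are independent of each other. Section~\ref{s:open} lists two questions.

\section{$\delta$-product logics}\label{s:def}

Formulas are built from propositional variables and the constant $\delta$ using the Booleans and the boxes $\Bh$, $\Box_v$, with duals $\Dh$, $\Diamond_v$. We put $\Box_i^+\phi:=\phi\land\Box_i\phi$ and $\Diamond_i^+\phi:=\phi\lor\Diamond_i\phi$. As in \cite{HKK}, $R^+$ is the \emph{reflexive} closure of a relation $R$.

Let $\F_h=\pt{W_h,R_h}$ and $\F_v=\pt{W_v,R_v}$ be Kripke frames. A model over the \emph{$\delta$-product} $\F_h\dprod\F_v$ interprets the variables by subsets of $W_h\times W_v$, and
\begin{align*}
\pt{x,y}\models\delta\quad&\text{iff}\quad x=y,\\
\pt{x,y}\models\Bh\phi\quad&\text{iff}\quad \pt{x',y}\models\phi\text{ whenever }xR_hx',\\
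\pt{x,y}\models\Box_v\phi\quad&\text{iff}\quad \pt{x,y'}\models\phi\text{ whenever }yR_vy'.
\end{align*}
In particular, $\pt{x,y}\models\Dh\delta$ iff $xR_hy$. For Kripke complete unimodal logics $L_h$ and $L_v$, the logic $L_h\dprod L_v$ consists of the formulas valid in all $\F_h\dprod\F_v$ with $\F_h$ a frame for $L_h$ and $\F_v$ a frame for $L_v$.

Whenever a formula is evaluated at a point called $\pt{r_h,r_v}$, we write
\[
X:=\{x: r_hR_hx\},\qquad Y:=\{y: r_vR_v^+y\}.
\]
Thus at $\pt{x,r_v}$ the operators $\Uv$ and $\Ev$ quantify over $\{x\}\times Y$.

An \emph{$\omega$-fan} is a frame $\pt{\omega,R}$ such that $0Rn$ for all $n>0$; the relation may contain other pairs as well. An $\omega$-fan can be copied onto any countably infinite set, with any chosen $r_v$ in the role of $0$. Then $Y$ is the whole set.

\section{Words and counters}\label{s:prob}

Let $\Sigma$ be a finite alphabet and $E$ a finite set of pairs of words over $\Sigma$. Write $\eps$ for the empty word, and $\approx$ for the least congruence on $\Sigma^*$ containing $E$. By Post \cite{Post47} and Markov \cite{Markov47}, we can fix $\Sigma$ and $E$ so that the following is undecidable:

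\medskip\noindent
\underline{\sc Word problem:}\ \ Given $u,w\in\Sigma^*$, is $u\approx w$?

\medskip\noindent
Let $S$ be the monoid $\Sigma^*/{\approx}$, and $[s]$ the class of a word $s$. Then $S$ is countably infinite, since a finite multiplication table would decide the word problem.

A (nondeterministic) \emph{counter machine} $M$ has finitely many states, an initial state $\qini$, counters $c_0,\dots,c_{N-1}$ that start at $0$, and a finite set $I$ of instructions $\pt{q,\alpha,q'}$. Such an instruction leads from state $q$ to state $q'$. Its operation $\alpha$ increments a counter, decrements a counter (which must be positive), or tests a counter (which must be zero). We use two standard problems:

\medskip\noindent
\underline{\sc Non-termination} (undecidable \cite{Minsky67}):\ \ Does $M$ have an infinite run?

\medskip\noindent
\underline{\sc Recurrence} ($\Sigma^1_1$-hard \cite{AH94}):\ \ Does some run of $M$ visit a given state infinitely often?

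\medskip
Call a sequence $\pt{\iota_n:n<\omega}$ of instructions a \emph{trace} if $\iota_0$ starts in $\qini$, and each $\iota_{n+1}$ starts in the state where $\iota_n$ ends. Let $\mathit{Inc}_i$, $\mathit{Dec}_i$ and $\mathit{Zero}_i$ be the sets of those $n$ for which $\iota_n$ increments, decrements and tests $c_i$, respectively. We identify $t<\omega$ with $\{0,\dots,t-1\}$, and for $A,B,T\subseteq\omega$ we write
\[
A\preceq_T B\qquad\text{iff}\qquad |A\cap t|\le|B\cap t|\ \text{ for all }t\in T.
\]
The value of $c_i$ just before step $t$ is $|\mathit{Inc}_i\cap t|-|\mathit{Dec}_i\cap t|$. A trace can be executed iff these values are never negative, and are not positive when tested. So a trace is an infinite run of $M$ iff
\begin{equation}\label{run}
\mathit{Dec}_i\preceq_\omega\mathit{Inc}_i\quad\text{and}\quad
\mathit{Inc}_i\preceq_{\mathit{Zero}_i}\mathit{Dec}_i,\qquad\text{for all }i<N.
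\end{equation}

\section{Undecidability with a $\K$-component}\label{s:k}

\begin{theorem}\label{t:k}
If $L$ is Kripke complete and some $\omega$-fan is a frame for $L$, then $\K\dprod L$ is undecidable.
\end{theorem}

\begin{corollary}
$\K\dprod\Sfive$ and $\K\dprod\K$ are undecidable.
\end{corollary}

We reduce the word problem. Take a variable $\vP_a$ for each $a\in\Sigma$, and for words $s,t$ put
\[
\fpath_\eps:=\Dh\delta,\qquad
\fpath_{as}:=\Dh(\vP_a\land\fpath_s),\qquad
\feq(s,t):=\Bh\Uv(\fpath_s\leftrightarrow\fpath_t).
\]
Let $\theta$ be the conjunction of $\feq(s,t)$, for all $\pt{s,t}\in E$, and
\begin{align}
\label{spy}&\Bh\Bh\Ev\delta\ \land\ \Uv(\Dh\Dh\delta\to\Dh\delta),\\
\label{label}&\Bh\bigwedge_{a\in\Sigma}(\Ev\vP_a\to\Uv\vP_a).
\end{align}

\begin{lemma}\label{l:rewrite} {\bf (path rewriting)}\\
If $u\approx w$, then $\theta\to\feq(u,w)$ is valid in every $\delta$-product frame.
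\end{lemma}

\begin{proof}
Suppose $\pt{r_h,r_v}\models\theta$. Every $R_h$-successor of a point of $X$ lies in $Y$ by the first conjunct of \eqref{spy}, and hence in $X$ by the second. Say that $z\in X$ \emph{carries} $a$ if $\pt{z,y}\models\vP_a$ for some $y\in Y$. By \eqref{label}, this then holds for all $y\in Y$. For $s=a_1\dots a_k$, an \emph{$s$-path} from $x\in X$ to $y$ is a sequence
\[
x\,R_h\,z_1\,R_h\cdots R_h\,z_k\,R_h\,y
\]
in which each $z_j$ carries $a_j$. (An $\eps$-path is a single edge.) For $x\in X$ and $y\in Y$, the formula $\fpath_s$ holds at $\pt{x,y}$ iff there is an $s$-path from $x$ to $y$. All paths starting in $X$ end in $Y$. Therefore $\feq(s,t)$ holds at $\pt{r_h,r_v}$ iff
\begin{equation}\label{same}
\text{for every $x\in X$, the $s$-paths and the $t$-paths from $x$ reach the same points.}
\end{equation}

Condition \eqref{same} defines an equivalence relation on words that contains $E$. It is also a congruence. Indeed, suppose $s,t$ satisfy \eqref{same}, and take a $psq$-path starting in $X$, for some words $p,q$. The points corresponding to $s$, together with the point before and the point after them, form an $s$-path starting in $X$. Replace it by a $t$-path with the same ends. The result is a $ptq$-path with the same ends as the original path. The converse is symmetric. Hence all pairs in $\approx$ satisfy \eqref{same}, and so $\pt{r_h,r_v}\models\feq(u,w)$.
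\end{proof}

\begin{lemma}\label{l:monoid} {\bf (countermodel)}\\
If $u\not\approx w$, then $\theta\to\feq(u,w)$ does not belong to $\K\dprod L$.
\end{lemma}

\begin{proof}
Let $W_h=W_v:=(S\times S)\cup\{r\}$ for a fresh point $r=r_h=r_v$. Let $\F_v$ be a copy of an $\omega$-fan for $L$, with $r$ in the role of $0$. Let $R_h$ consist of the edges
\[
r\,R_h\,\pt{f,g}\qquad\text{and}\qquad\pt{f,g}\,R_h\,\pt{fg,g'},\qquad\text{for all }f,g,g'\in S.
\]
Make $\vP_a$ true at $\pt{x,y}$ iff $x\in S\times\{[a]\}$. Then $X=S\times S$ is closed under $R_h$ and $Y=W_v$, so \eqref{spy} and \eqref{label} hold at $\pt{r,r}$. Thus $\feq(s,t)$ again expresses \eqref{same}. The $s$-paths from $\pt{f,g}$ reach exactly the pairs whose first coordinate is $fg[s]$. So $\feq(s,t)$ holds if $[s]=[t]$, and fails otherwise (take $f=g=[\eps]$). Hence $\pt{r,r}\models\theta\land\neg\feq(u,w)$.
\end{proof}

By Lemmas~\ref{l:rewrite} and~\ref{l:monoid}, $u\approx w$ iff $\theta\to\feq(u,w)$ belongs to $\K\dprod L$. This proves Theorem~\ref{t:k}.

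\section{Undecidability with a `linear' component}\label{s:lin}

The frames for $\Kfourt$ are those that are transitive and \emph{weakly connected}: if $xRy$ and $xRz$, then $y=z$, $yRz$ or $zRy$.

\begin{theorem}\label{t:lin}
Let $L_h\supseteq\Kfourt$ and $L_v$ be Kripke complete. If $\pt{\omega,<}$ is a frame for $L_h$ and some $\omega$-fan is a frame for $L_v$, then $L_h\dprod L_v$ is undecidable.
\end{theorem}

\begin{corollary}
$\Kfourt\dprod L$ is undecidable for $L=\Sfive$ and for $L=\K$.
\end{corollary}

We reduce non-termination. Given $M$, take a variable $\vS_\iota$ for each $\iota\in I$, and let $\ffrom_q$ be the disjunction of the $\vS_\iota$ such that $\iota$ starts in $q$. (An empty disjunction is $\bot$.) Let $\ftrace$ be the conjunction of
\begin{align}
\label{start}&\delta\land\ffrom_{\qini},\\
\label{column}&\Uh\bigwedge_{\iota\in I}\Bigl(\Ev\vS_\iota\to\Uv\bigl(\vS_\iota\land\bigwedge_{\kappa\ne\iota}\neg\vS_\kappa\bigr)\Bigr),\\
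\label{step}&\Uh\bigwedge_{\iota=\pt{q,\alpha,q'}\in I}\Bigl(\vS_\iota\to\Ev\bigl(\Dh(\delta\land\ffrom_{q'})\land\Bh\Bh\neg\delta\bigr)\Bigr).
\end{align}
In the next two claims we consider a model in which $R_h$ is transitive and weakly connected, and $\pt{r_h,r_v}\models\ftrace$.

\begin{claim}\label{c:trace} {\bf (trace generation)}\\
There are a trace $\pt{\iota_n:n<\omega}$ and points $x_n\in W_h\cap Y$ such that, for all $n,t<\omega$,
\begin{itemize}
\item[\rm(i)] $x_0=r_h$, and $x_mR_hx_n$ for all $m<n$;
\item[\rm(ii)] for all $y\in Y$, $\pt{x_n,y}\models\vS_\iota$ iff $\iota=\iota_n$;
\item[\rm(iii)] there is no $z$ with $x_nR_hzR_hx_{n+1}$;
\item[\rm(iv)] if $r_hR_h^+z$, then $z\in\{x_0,\dots,x_{t-1}\}$ or $x_tR_h^+z$.
\end{itemize}
\end{claim}

\begin{proof}
We choose $x_n\in W_h\cap Y$ and $\iota_n$ inductively, so that $r_hR_h^+x_n$ and $\pt{x_n,x_n}\models\vS_{\iota_n}$. By \eqref{start}, we can take $x_0:=r_h=r_v$ and some $\iota_0$ starting in $\qini$. Given $x_n$ and $\iota_n$, formula \eqref{column} yields (ii), and in particular $\pt{x_n,r_v}\models\vS_{\iota_n}$. Then \eqref{step} gives $x_{n+1}\in Y$ satisfying $x_nR_hx_{n+1}$ and (iii), and an instruction $\iota_{n+1}$ that starts where $\iota_n$ ends, with $\pt{x_{n+1},x_{n+1}}\models\vS_{\iota_{n+1}}$. Transitivity gives (i).

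By (iii) and weak connectedness, $x_tR_h^+z$ implies that $z=x_t$ or $x_{t+1}R_h^+z$. So (iv) follows by induction on $t$.
\end{proof}

It remains to express \eqref{run}. Given a trace and a Boolean combination $\phi$ of the $\vS_\iota$, let $\|\phi\|$ be the set of those $n$ for which $\phi$ is true when $\vS_{\iota_n}$ is the only true variable. For three such combinations $\phi,\psi,\chi$, let $\fcmp(\phi,\psi,\chi)$ be the conjunction of the following formulas, where $\vP$ is a fresh variable:
\begin{align}
\label{mark}&\Uh\bigl(\phi\to\Ev(\neg\vP\land\Bh\vP)\bigr),\\
\label{kind}&\Uv\bigl(\Dh(\vP\land\chi)\to\Eh(\delta\land\psi)\bigr),\\
\label{past}&\Uv\Bh\bigl(\vP\land\chi\to\Uh\neg\delta\bigr).
\end{align}
Informally, each $\phi$-moment marks a new row with $\vP$, and a row found marked at a $\chi$-moment must have met the diagonal at an earlier $\psi$-moment.

\begin{claim}\label{c:cmp} {\bf (comparison)}\\
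If $\pt{r_h,r_v}\models\fcmp(\phi,\psi,\chi)$, then the trace of Claim~\ref{c:trace} satisfies $\|\phi\|\preceq_{\|\chi\|}\|\psi\|$.
\end{claim}

\begin{proof}
Fix $t\in\|\chi\|$. For each $m\in\|\phi\|\cap t$, use \eqref{mark} to choose $y_m\in Y$ with $\pt{x_m,y_m}\models\neg\vP\land\Bh\vP$. These points are distinct: if $m<m'$, then $\vP$ holds at $\pt{x_{m'},y_m}$ but not at $\pt{x_{m'},y_{m'}}$.

For each such $m$ we have $r_hR_hx_t$ and $\pt{x_t,y_m}\models\vP\land\chi$. So \eqref{kind} gives $r_hR_h^+y_m$ and $\pt{y_m,y_m}\models\psi$, while \eqref{past} excludes $x_tR_h^+y_m$. By Claim~\ref{c:trace}(iv) and (ii), $y_m$ belongs to $\{x_n:n\in\|\psi\|\cap t\}$. Hence $\|\psi\|\cap t$ has at least as many elements as $\|\phi\|\cap t$.
\end{proof}

Let $\mathsf{inc}_i$, $\mathsf{dec}_i$ and $\mathsf{zero}_i$ be the disjunctions of the $\vS_\iota$ such that $\iota$ increments, decrements and tests $c_i$, respectively. Using a different variable $\vP$ in each comparison, put
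\[
\varphi_M:=\ftrace\land\bigwedge_{i<N}\bigl(\fcmp(\mathsf{dec}_i,\mathsf{inc}_i,\top)\land\fcmp(\mathsf{inc}_i,\mathsf{dec}_i,\mathsf{zero}_i)\bigr).
\]

\begin{lemma}\label{l:sound} {\bf (soundness)}\\
If $M$ has an infinite run and $\F$ is an $\omega$-fan, then $\varphi_M$ holds at $\pt{0,0}$ in some model over $\pt{\omega,<}\dprod\F$.
\end{lemma}

\begin{proof}
Let $\pt{\iota_n:n<\omega}$ be the run, and make $\vS_\iota$ true at $\pt{n,y}$ iff $\iota=\iota_n$. Then $\ftrace$ holds at $\pt{0,0}$, with row $n+1$ witnessing \eqref{step} in column $n$.

Consider a conjunct $\fcmp(\phi,\psi,\chi)$ of $\varphi_M$. By \eqref{run}, $\|\phi\|\preceq_{\|\chi\|}\|\psi\|$. Let $a_0<a_1<\cdots$ be the finite or infinite list of the elements of $\|\phi\|$. Let $b_0<b_1<\cdots$ list $\|\psi\|$, continued to an infinite sequence if $\|\psi\|$ is finite. Make $\vP$ true exactly at the points $\pt{n,b_k}$ such that $a_k$ exists and $n>a_k$. Then row $b_k$ witnesses \eqref{mark} in column $a_k$.

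Now suppose $\pt{t,b_k}\models\vP\land\chi$. Then $a_k<t$ and $t\in\|\chi\|$. So $\|\phi\|\cap t$, and hence also $\|\psi\|\cap t$, has more than $k$ elements. Therefore $b_k\in\|\psi\|$, as required by \eqref{kind}, and $b_k<t$, as required by \eqref{past}.
\end{proof}

By Claims~\ref{c:trace} and~\ref{c:cmp}, \eqref{run} and Lemma~\ref{l:sound}, $M$ has an infinite run iff $\neg\varphi_M\notin L_h\dprod L_v$. This proves Theorem~\ref{t:lin}.

\bigskip
As in \cite{HKK}, one more conjunct gives a stronger bound in the discrete case. A frame is \emph{modally discrete} if it has no points $z,x_0,x_1,\dots$ such that, for all $n$, we have $x_nRx_{n+1}$, $x_n\ne x_{n+1}$ and $x_nRz$, but not $zRx_n$. The logic of the modally discrete linear orders is denoted by $\Dis$. All its frames are modally discrete, as this property is modally definable over $\Kfourt$ \cite{Segerberg70,Fine85}.

\begin{theorem}\label{t:disc}
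If $L_h$ and $L_v$ are as in Theorem~\ref{t:lin} and $L_h\supseteq\Dis$, then $L_h\dprod L_v$ is $\Pi^1_1$-hard.
\end{theorem}

\begin{proof}
We show that $\varphi_M\land\Uh\Dh\ffrom_q$ is satisfiable over the relevant frames iff some run of $M$ visits $q$ infinitely often. Given such a run, use the model of Lemma~\ref{l:sound}.

Conversely, suppose that the formula holds at $\pt{r_h,r_v}$, so the trace of Claim~\ref{c:trace} is a run. By item (iii) of that claim, no $x_m$ is reflexive, and so $x_m\ne x_{m+1}$. Given $n$, choose $z$ with $x_nR_hz$ and $\pt{z,r_v}\models\ffrom_q$. If $z$ were none of the $x_m$, then (iv) would give $x_mR_hz$ for all $m$. Also, $zR_hx_m$ would fail for all $m$, by transitivity and irreflexivity. This contradicts modal discreteness. So $z=x_m$ for some $m$, and $m>n$ because $x_n$ is irreflexive. By (ii), $\iota_m$ starts in $q$.
\end{proof}

In Lemmas~\ref{l:monoid} and~\ref{l:sound} the two components are rooted and have the same universe, and the horizontal one is itself a copy of an $\omega$-fan. So Theorems~\ref{t:k}--\ref{t:disc} also hold for the `square' variants of $\delta$-products considered in \cite{HKK}.

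\section{Undecidability with a $\Kfour$-component}\label{s:kfour}

\begin{theorem}\label{t:kfour}
Let $L_h$ and $L_v$ be Kripke complete. If every strict partial order without five-element chains is a frame for $L_h$, and some $\omega$-fan is a frame for $L_v$, then $L_h\dprod L_v$ is undecidable.
\end{theorem}

\begin{corollary}
$\Kfour\dprod\Sfive$ and $\mathbf{GL}\dprod\Sfive$ are undecidable.
\end{corollary}

We reduce the word problem again. This time the relations corresponding to words are stored in variables, and $R_h$ only serves to compose them. Given $u$ and $w$, let $\ell\ge1$ bound the lengths of $u$, $w$ and the words in $E$, and let $\Gamma$ be the set of words of length at most $\ell$. Take variables $\vT_s$ and $\vR_s$ for $s\in\Gamma$, except that $\vR_\eps:=\delta$. Put
\[
\Diamond_s\phi:=\Dh(\vT_s\land\Dh\phi),\qquad
\feq'(s,t):=\Bh\Uv(\Diamond_\eps\vR_s\leftrightarrow\Diamond_\eps\vR_t).
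\]
Let $\theta'$ be the conjunction of $\feq'(s,t)$, for all $\pt{s,t}\in E$, and
\begin{align}
\label{tags}&\Bh\Bh\bigl(\Ev\vT_s\to(\Uv\vT_s\land\Bh\Ev\delta)\bigr),&&\text{for all }s\in\Gamma,\\
\label{proxy}&\Uv\Dh(\Diamond_\eps\delta\land\neg\Diamond_\eps\neg\delta),\\
\label{comp}&\Bh\Uv(\Diamond_s\vR_t\leftrightarrow\Diamond_\eps\vR_{st}),&&\text{for all $s,t$ with }st\in\Gamma.
\end{align}

\begin{lemma}\label{l:comp} {\bf (composition)}\\
If $u\approx w$, then $\theta'\to\feq'(u,w)$ is valid in every $\delta$-product frame.
\end{lemma}

\begin{proof}
Suppose $\pt{r_h,r_v}\models\theta'$. For $c\in X$ and $s\in\Gamma$, let
\[
N_s(c):=\{z: cR_hdR_hz\text{ for some $d$ with }\pt{d,r_v}\models\vT_s\}.
\]
By \eqref{tags}, $N_s(c)\subseteq Y$, and for $y\in Y$ we have $\pt{c,y}\models\Diamond_s\phi$ iff $\pt{z,y}\models\phi$ for some $z\in N_s(c)$. By \eqref{proxy}, for each $x\in Y$ there is $c_x\in X$ with $N_\eps(c_x)=\{x\}$. In particular $Y\subseteq W_h$, and we may define
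\[
\rho_s:=\{\pt{x,y}\in Y\times Y:\pt{x,y}\models\vR_s\}.
\]
The sets $N_\eps(c)$ are subsets of $Y$ and include all its singletons, so $\feq'(s,t)$ holds iff $\rho_s=\rho_t$.

Applying \eqref{comp} at $c_x$ with $t=\eps$ gives $N_s(c_x)=\{z:x\rho_sz\}$. For arbitrary $t$, it therefore says that $x\rho_{st}y$ iff $x\rho_sz\rho_ty$ for some $z$. As $\rho_\eps$ is the identity, $s\mapsto\rho_s$ extends to a homomorphism from $\Sigma^*$ to the monoid of binary relations on $Y$. Its kernel contains $E$, and hence $\approx$. So $\rho_u=\rho_w$.
\end{proof}

\begin{lemma}\label{l:order} {\bf (countermodel)}\\
If $u\not\approx w$, then $\theta'\to\feq'(u,w)$ does not belong to $L_h\dprod L_v$.
\end{lemma}

\begin{proof}
Copy an $\omega$-fan for $L_v$ onto $S$, so that $Y=S$. Let $W_h$ consist of $S$ and fresh points $r_h$, $c_f$, $d_{f,s}$, for $f\in S$ and $s\in\Gamma$. Let $R_h$ be the transitive closure of the edges
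\[
r_h\to c_f\to d_{f,s}\to f[s].
\]
This is a strict partial order without five-element chains. Make $\vT_s$ true exactly in the columns $d_{f,s}$, and $\vR_s$ exactly at the points $\pt{f,f[s]}$, for $f\in S$. This agrees with $\vR_\eps=\delta$.

Formula \eqref{tags} holds at $\pt{r_h,r_v}$, as the only successor of $d_{f,s}$ lies in $Y$. Further, $\pt{c_f,y}\models\Diamond_s\phi$ iff $\pt{f[s],y}\models\phi$, and $\Diamond_s\phi$ is false in all other columns from $X$. So $c_y$ witnesses \eqref{proxy} in row $y$, and $\pt{c_f,y}\models\Diamond_s\vR_t$ iff $y=f[st]$. It follows that \eqref{comp} holds, and that $\feq'(s,t)$ holds iff $[s]=[t]$. Hence $\pt{r_h,r_v}\models\theta'\land\neg\feq'(u,w)$.
\end{proof}

Since $\theta'$ is computable from $u$ and $w$, Lemmas~\ref{l:comp} and~\ref{l:order} prove Theorem~\ref{t:kfour}.

\section{Open problems}\label{s:open}

\begin{enumerate}
\item Theorem~\ref{t:lin} needs all frames for $L_h$ to be weakly connected, while Theorem~\ref{t:kfour} uses rooted frames with infinite antichains. Is $L_h\dprod\Sfive$ undecidable for every Kripke complete $L_h$ having $\pt{\omega,<}$ as a frame?
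\item Formula \eqref{spy} makes every point reachable from $r_h$ in two steps reachable in one. So the proof of Theorem~\ref{t:k} does not apply to $\delta$-products of intransitive trees, whose decidability is the second question of \cite{HKK}. Can a word problem be encoded in these frames as well?
\end{enumerate}

\end{document}
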